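\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Injectivity and duality]{Injective dual operator spaces, and injective von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an isomorphic form of the theorem of Effros, Ozawa and Ruan that a $1$-injective dual operator space is a corner of an injective von Neumann algebra. A dual operator space which is $\lambda$-injective for some $\lambda<2$ is a weak*-continuous, completely bounded retract of an injective von Neumann algebra, and the constant $2$ is sharp. For arbitrary $\lambda$, the same conclusion holds if and only if the predual is completely complemented in its bidual. Connes' theorem that injectivity implies semidiscreteness therefore extends to all these spaces. In particular, $\mathcal{OL}_{1,\lambda}$ spaces with $\lambda<2$ have the completely bounded approximation property. We also show that the von Neumann algebra cannot always be chosen of type I, even if the predual is a separable dual space. Thus the Lewis--Stegall theorem fails for operator spaces.
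\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns the relation between injective operator spaces, self-dual C$^*$-modules and injective von Neumann algebras, when extensions of maps are allowed to increase the norm. The main results are Theorems \ref{main} and \ref{two}. Their consequences, and an example marking their limits, are in \S 2. General references are \cite{BLM} for operator spaces and self-dual modules, and \cite{BO,Ta} for operator algebras.

An operator space $X$ is {\em $\lambda$-injective} if every complete contraction into $X$ extends to any larger domain with completely bounded norm at most $\lambda$. Equivalently, whenever $X\subset B(H)$ there is a projection of $B(H)$ onto $X$ of completely bounded norm at most $\lambda$. For a von Neumann algebra, `injective' will mean $1$-injective.

The case $\lambda=1$ is well understood. Choi and Effros \cite{CE} showed that the range of a unital completely positive (u.c.p.) projection on $B(H)$ is completely isometric to an injective C$^*$-algebra. Building on work of Youngson, Hamana and Ruan, Blecher and Paulsen \cite{BP} showed that every $1$-injective operator space is a self-dual C$^*$-module. Effros, Ozawa and Ruan \cite{EOR} then proved that if such a space is a dual space, it is a corner $eM(1-e)$ of an injective von Neumann algebra $M$. By Connes' theorem \cite{Co} it is therefore semidiscrete. The preduals were studied further in \cite{NO}.

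These results rest on a product defined on the range of a completely contractive projection, and no such product is available for $\lambda>1$. If $X$ happens to be a von Neumann algebra, then $\lambda$-injectivity implies injectivity, by theorems of Pisier \cite{Pi} and Christensen and Sinclair \cite{CS}. For a general $X$ the algebra has to be constructed. We will obtain it from a self-dual module which embeds in its own tensor square.

A {\em dual operator space} is the operator space dual $X=V^*$ of a complete operator space $V$. We call weak*-continuous maps {\em normal}.

\begin{definition}
A dual operator space $X$ is a {\em normal retract} of a von Neumann algebra $M$, with constant $c$, if there are normal maps $\alpha:X\to M$ and $\beta:M\to X$ with $\beta\alpha=Id_X$ and $\|\alpha\|_{cb}\|\beta\|_{cb}\le c$.
\end{definition}

We need three standard tools. First, a bounded functional $\varphi$ on a von Neumann algebra $N$ is the sum of a normal part $\varphi_{nor}$ and a singular part, and the norms of the two parts add up to $\|\varphi\|$. There is a central projection $z\in N^{**}$ such that $\varphi_{nor}(x)=\varphi(xz)$ for all $\varphi$ (\cite{Ta}, III.2). The {\em normal part} of a bounded map $u:N\to N$ is the normal map $u_{nor}$ given by $f\circ u_{nor}=(f\circ u)_{nor}$ for $f\in N_*$.

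Second, we use Paschke's theory (\cite{Pa}, or \cite{BLM}, 8.5). If $E$ is a self-dual right C$^*$-module over $N$, then the algebra $B_N(E)$ of bounded module maps is a von Neumann algebra, and the maps $y\mapsto\la\xi,y\eta\ra$ are normal. For each subset $S\subset E$, the module $S^{\perp\perp}$ is the range of a projection in $B_N(E)$. Write $C_I(E)$ for the self-dual direct sum of $I$ copies of $E$, and $M_I(Y)$ for the $I\times I$ matrices over an operator space $Y$ whose finite submatrices are uniformly bounded. Then $B_N(C_I(E))=M_I(B_N(E))$. Every $E$ has the form $eC_I(N)$ for a projection $e\in M_I(N)$.

Third, we use Haagerup's decomposable norm \cite{Ha}. For a map $\Psi:A\to N$ on a C$^*$-algebra, $\|\Psi\|_{dec}\le c$ means that $\Psi$ is the 1-2 corner of a completely positive map $A\to M_2(N)$ whose diagonal corners have norm at most $c$. This norm is submultiplicative, and it equals the completely bounded norm for maps into $B(H)$. By Paschke's GNS construction, if $A$ is unital then $\|\Psi\|_{dec}\le c$ if and only if
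\begin{equation}\label{gns}
\Psi(y)=\la\xi,\pi_0(y)\eta\ra,\qquad \|\xi\|\|\eta\|\le c,
\end{equation}
for a self-dual $N$-module $E_0$, a unital *-homomorphism $\pi_0:A\to B_N(E_0)$, and $\xi,\eta\in E_0$.

If $N\subset B(K)$, we will say that $u:N\to N$ is {\em $c$-extendible} if it is the restriction of some $\Psi:B(K)\to N$ with $\|\Psi\|_{dec}\le c$. We do not require $\Psi$ to be normal. A {\em correspondence} is a self-dual $N$-module $E$ with a normal unital *-homomorphism $\pi:N\to B_N(E)$. A vector $\xi\in E$ is {\em cyclic} if $(\pi(N)\xi)^\perp=0$.

\begin{lemma}\label{cut}
Let $u:N\to N$ be $c$-extendible. Then $u_{nor}$ is $c$-extendible. Moreover there are a correspondence $(E,\pi)$, cyclic vectors $\xi,\eta\in E$ with $\|\xi\|\|\eta\|\le c$, and a u.c.p.\ map $\psi:B(K)\to B_N(E)$ extending $\pi$, such that $u_{nor}(x)=\la\xi,\pi(x)\eta\ra$ for $x\in N$.
\end{lemma}

\begin{proof}
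Write $u(x)=\la\xi_0,\pi_0(x)\eta_0\ra$ as in (\ref{gns}), with $A=B(K)$. The restriction of $\pi_0$ to $N$ extends to a normal *-homomorphism on $N^{**}$. Let $e_0$ be the image of $z$. Then $e_0$ commutes with $\pi_0(N)$, the action of $N$ on $e_0E_0$ is normal, and
$$u_{nor}(x)=\la\xi_0,\pi_0(x)e_0\eta_0\ra .$$
The right side is defined for all $x\in B(K)$, which gives the first assertion.

Let $e_1$ be the projection onto $(\pi_0(N)e_0\eta_0)^{\perp\perp}$, and put $\xi=e_1\xi_0$. Let $e_2$ be the projection onto $E=(\pi_0(N)\xi)^{\perp\perp}$, and put $\eta=e_2\eta_0$. The projections $e_2\le e_1\le e_0$ commute with $\pi_0(N)$. So $\psi=e_2\pi_0(\cdot)e_2$ restricts to a normal *-homomorphism $\pi$ on $N$, and $u_{nor}(x)=\la\xi,\pi(x)\eta\ra$. By construction $\xi$ is cyclic. A vector of $E$ orthogonal to $\pi(N)\eta$ is orthogonal to $\pi_0(N)e_0\eta_0$ and lies in $e_1E_0$, so it is zero.
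\end{proof}

The next lemma is the module form of a familiar fact about coefficients of group representations (cf.\ \cite{Ar}).

\begin{lemma}\label{emb}
Let $(E,\pi)$ and $(F,\pi')$ be correspondences. Suppose that $\xi,\eta\in E$ are both cyclic, that $\xi',\eta'\in F$, and that $\la\xi,\pi(x)\eta\ra=\la\xi',\pi'(x)\eta'\ra$ for all $x\in N$. Then there is a module map $w:E\to F$ with $w^*w=1$ and $w\pi(x)=\pi'(x)w$ for all $x \in N$.
\end{lemma}

\begin{proof}
Let $G=\{(\pi(x)\eta,\pi'(x)\eta'):x\in N\}^{\perp\perp}\subset E\oplus F$. This submodule is invariant under the left action. By hypothesis it is orthogonal to every vector $(\pi(x)\xi,-\pi'(x)\xi')$. Since $\xi$ is cyclic, $(\zeta,0)\in G$ forces $\zeta=0$. Thus the coordinate map $b:G\to F$ is 1-1. The range of the coordinate map $a:G\to E$ contains $\pi(N)\eta$, so $a^*:E\to G$ is 1-1 too. Both $a^*$ and $b$ intertwine the left actions. Their polar decompositions in $B_N(E\oplus F)$ give intertwining isometries $E\to G$ and $G\to F$. Let $w$ be their composition.
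\end{proof}

The following is our substitute for the Choi--Effros theorem.

\begin{theorem}\label{key}
Let $Q$ be a normal $c$-extendible idempotent map on a von Neumann algebra $N\subset B(K)$. Then there are an injective von Neumann algebra $M$, a normal u.c.p.\ map $\pi:N\to M$, and a normal map $\beta:M\to N$ with $\|\beta\|_{cb}\le c$, such that $Q=\beta\pi$.
\end{theorem}

\begin{proof}
We may assume that $Q\neq0$. Apply Lemma \ref{cut} to $Q=Q_{nor}$ to get $E,\pi,\xi,\eta$ and $\psi$. Write $E=eC_I(N)$, and set
$$\B=B_N(E)=eM_I(N)e\ \subset\ \C=eM_I(B(K))e .$$
Thus $\C$ is the algebra of all operators on a Hilbert space. Applying $\pi$ and $\psi$ entrywise, we obtain a normal *-homomorphism $\pi_I:M_I(N)\to M_I(\B)$, and a u.c.p.\ extension $\psi_I:M_I(B(K))\to M_I(\B)$. The definition of $\psi_I$ does not need normality of $\psi$, because boundedness and positivity of a matrix are tested on its finite submatrices.

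The module $F=\pi_I(e)C_I(E)$, with left action $\pi_I\circ\pi$, is a correspondence, namely the tensor square of $E$. For $\zeta=(\zeta_i)\in E \subset C_I(N)$ and $\omega\in E$, put $\zeta\otimes\omega=(\pi(\zeta_i)\omega)_i\in F$. Since $\pi$ is normal,
$$\la\zeta\otimes\omega,\pi_I(y)(\zeta'\otimes\omega')\ra=\la\omega,\pi(\la\zeta,y\zeta'\ra)\omega'\ra\qquad(y\in\B).$$
In particular,
$$\la\xi\otimes\xi,\pi_I(\pi(x))(\eta\otimes\eta)\ra=Q(Q(x))=Q(x)=\la\xi,\pi(x)\eta\ra .$$
By Lemma \ref{emb} there is an isometry $w:E\to F$ with $w\pi(x)=\pi_I(\pi(x))w$. Define
$$\Theta(y)=w^*\pi_I(y)w\quad(y\in\B),\qquad \tilde\Theta(y)=w^*\psi_I(y)w\quad(y\in\C).$$
Then $\Theta$ is a normal u.c.p.\ map on $\B$ which fixes $\pi(N)$ pointwise, and $\tilde\Theta:\C\to\B$ is a u.c.p.\ extension of $\Theta$.

Let $M=\{y\in\B:\Theta(y)=y\}$, the Poisson boundary of $\Theta$ in the sense of \cite{Iz}. This is a weak*-closed operator system containing $\pi(N)$. Let $R:\C\to\B$ be a point-weak* cluster point of the maps $\frac1k\sum_{i=0}^{k-1}\Theta^i\tilde\Theta$. Since $\Theta$ is normal we have $\Theta R=R$, and clearly $R$ fixes $M$. So $R$ is a u.c.p.\ projection of $\C$ onto $M$. By the Choi--Effros theorem, $M$ is an injective C$^*$-algebra for a new product, with the same matrix norms. It is a dual space, so by Sakai's theorem it is a von Neumann algebra, with the weak* topology inherited from $\B$. Finally, put $\beta(y)=\la\xi,y\eta\ra$ for $y\in M$.
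\end{proof}

Now let $X=V^*$ be a $\lambda$-injective dual operator space. Embed $X$ completely isometrically in some $B(H)$, and choose a projection $P:B(H)\to X$ with $\|P\|_{cb}\le\lambda$. Put $N=B(H)^{**}$, so that $N_*=B(H)^*$. Let $j:X\to B(H)\subset N$ be the inclusion. Let $p:N\to X$ be the adjoint of the map $f\mapsto f\circ P$ from $V$ to $N_*$. Then $p$ is normal and extends $P$, so that
$$pj=Id_X,\qquad \|p\|_{cb}\le\lambda .$$
In general $j$ is not normal.

\begin{theorem}\label{main}
Let $X=V^*$ be a $\lambda$-injective dual operator space. The following are equivalent:
\begin{itemize}
\item[(i)] There is a completely bounded projection of $V^{**}$ onto $V$.
\item[(ii)] $X$ is a normal retract of some von Neumann algebra.
\item[(iii)] $X$ is a normal retract of an injective von Neumann algebra.
\end{itemize}
If the projection in {\rm(i)} has completely bounded norm $\kappa$, then {\rm(iii)} holds with constant $\kappa^2\lambda^3$.
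\end{theorem}

\begin{proof}
$(iii)\implies(ii)$ is trivial.

$(ii)\implies(i)$: If $\alpha,\beta$ are as in the definition, then $\varphi\mapsto(\varphi\circ\beta)_{nor}\circ\alpha$ is a completely bounded projection of $X^*=V^{**}$ onto $V$.

$(i)\implies(iii)$: Let $r:V^{**}\to V$ be the projection. Let $\sigma:X\to N$ be the adjoint of the map $h\mapsto r(h|_X)$ from $B(H)^*$ to $V$. Then $\sigma$ is normal and $\|\sigma\|_{cb}\le\kappa$. Since $(f\circ P)|_X=f$ for $f\in V$, we have $p\sigma=Id_X$.

The idempotent $\sigma p$ need not be decomposable, so we correct it. Represent $N\subset B(K)$. The map $jp$ takes values in $B(H)$. Hence it extends to a map $B(K)\to B(H)\subset N$ of decomposable norm at most $\lambda$. By Lemma \ref{cut}, $T=(jp)_{nor}$ is the restriction of some $\Psi:B(K)\to N$ with $\|\Psi\|_{dec}\le\lambda$. For $f\in V$ the functional $f\circ p$ is normal, and so
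$$f\circ p\circ T=(f\circ p\circ j\circ p)_{nor}=f\circ p .$$
Thus $pT=p$. It follows that $Q=T\sigma p$ is a normal idempotent on $N$, and that $pQ\sigma=Id_X$.

Extend $\sigma p$ to a map $B(K)\to B(K)$ of decomposable norm at most $\kappa\lambda$. Composing this with $\Psi$, we see that $Q$ is $\kappa\lambda^2$-extendible. Theorem \ref{key} gives a factorization $Q=\beta\pi$ through an injective von Neumann algebra. Then $Id_X=(p\beta)(\pi\sigma)$, both factors are normal, and $\|p\beta\|_{cb}\|\pi\sigma\|_{cb}\le\kappa^2\lambda^3$.
\end{proof}

For $\lambda<2$, condition (i) is automatic. The estimate which shows this is in the spirit of the theory of $L$-embedded spaces (\cite{HWW}, Chapter IV). The example at $\lambda=2$ is a space of Lindenstrauss \cite{Li}.

\begin{theorem}\label{two}
\begin{itemize}
\item[(i)] If $\lambda<2$, then every $\lambda$-injective dual operator space is a normal retract of an injective von Neumann algebra, with constant $\lambda^3\big(\frac{2+\lambda}{2-\lambda}\big)^2$.
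\item[(ii)] There is a $2$-injective dual operator space which is not a normal retract of any von Neumann algebra.
\end{itemize}
\end{theorem}

\begin{proof}
(i): Define $S:X^*\to X^*$ by $S\varphi=(\varphi\circ p)_{nor}\circ j$. This map fixes $V$. Fix $n$, and keep the letters $p,j,S$ for the entrywise maps on $M_n(N)$, $M_n(X)$ and $M_n(X)^*$. The formula for $S$ remains valid at this level. Let $V_n\subset M_n(X)^*$ be the space of normal functionals, and let $d(\varphi)$ be the distance from $\varphi \in M_n(X)^*$ to $V_n$.

Write $\varphi\circ p=g+s$, with $g$ normal and $s$ singular on $M_n(N)$. Then
$$\|g\|+\|s\|\le\lambda\|\varphi\|,\qquad S\varphi=g\circ j,\qquad \varphi-S\varphi=s\circ j .$$
The annihilator in $M_n(N)$ of the subspace $\{f\circ p:f\in V_n\}$ of $M_n(N)_*$ is $\ker p$, and $g=-s$ on $\ker p$. By the Hahn--Banach theorem, the distance from $g$ to this subspace is at most $\|s\|$. Composing with $j$ gives $d(S\varphi)\le\|s\|$. Also $d(S\varphi)\le\|g\|$. Hence $d(S\varphi)\le\frac\lambda2\|\varphi\|$, and $\|\varphi-S\varphi\|\le\lambda\|\varphi\|$. Neither left side changes if we add an element of $V_n$ to $\varphi$. Therefore
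$$d(S\varphi)\le\tfrac\lambda2\,d(\varphi),\qquad\|\varphi-S\varphi\|\le\lambda\,d(\varphi).$$
It follows that $\|S^{k+1}\varphi-S^k\varphi\|\le\lambda(\lambda/2)^k\|\varphi\|$, and that $d(S^k\varphi)\to0$. So $S^k$ converges to a projection $r$ of $X^*$ onto $V$. On each $M_n(X)^*$ its norm is at most
$$1+\frac{\lambda}{1-\lambda/2}=\frac{2+\lambda}{2-\lambda}.$$
The supremum of these norms is $\|r^*\|_{cb}=\|r\|_{cb}$. Now apply Theorem \ref{main}.

(ii): Let $q:\ell_1\to L_1[0,1]$ be a quotient map, and let $V=\ker q$ with its maximal operator space structure. Then $X=V^*$ is $\ell_\infty/q^*(L_\infty)$ with its minimal structure. There is a contractive projection $R$ of $\ell_\infty$ onto $q^*(L_\infty)$. The map $Id-R$ induces a right inverse, of norm at most $2$, for the quotient map $\ell_\infty\to X$. Since both spaces are minimal, $X$ is $2$-injective. Also $(Id-R)^*$ projects $\ell_1^{**}$ onto $V^{\perp\perp}=V^{**}$. If $V$ were complemented in $V^{**}$, it would therefore be complemented in $\ell_1$, and $L_1[0,1]$ would embed in $\ell_1$. This contradicts the Schur property of $\ell_1$. Theorem \ref{main} finishes the proof.
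\end{proof}

\section{Applications.}

We say that a dual operator space $X$ is {\em $c$-semidiscrete} if $Id_X$ is a point-weak* limit of compositions of normal maps $X\to M_n\to X$, the product of whose completely bounded norms is at most $c$. Connes' theorem says that injective von Neumann algebras are $1$-semidiscrete (\cite{Co}; see \cite{BO}, 9.3, for the general case). An operator space has the {\em completely bounded approximation property} (CBAP) if its identity map is a point-norm limit of finite rank maps with uniformly bounded completely bounded norms.

\begin{corollary}\label{semi}
Let $X=V^*$ be a $\lambda$-injective dual operator space. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\lambda<2$.
\item[(ii)] $V$ is completely complemented in the predual of a von Neumann algebra.
\item[(iii)] $V$ is itself a dual operator space.
\end{itemize}
Then $X$ is $c$-semidiscrete for some $c$. Moreover $V$ has the CBAP, and is completely isomorphic to a completely complemented subspace of the predual of an injective von Neumann algebra.
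\end{corollary}

\begin{proof}
A dual operator space is completely contractively complemented in its bidual. So in each case Theorem \ref{main} or \ref{two} gives normal maps $\alpha:X\to M$ and $\beta:M\to X$, with $\beta\alpha=Id_X$ and $M$ injective. Their preadjoints give the last assertion. Composing $\alpha$ and $\beta$ with the maps supplied by Connes' theorem shows that $X$ is $c$-semidiscrete. The preadjoints of the resulting finite rank maps converge to $Id_V$ in the point-weak topology. Convex combinations of them converge in the point-norm topology.
\end{proof}

An operator space is an {\em $\mathcal{OL}_{1,\lambda}$ space} if each of its finite dimensional subspaces lies in a subspace $F$ whose completely bounded distance to the dual of a finite dimensional C$^*$-algebra is at most $\lambda$ (see \cite{JNRX}). No projection onto $F$ is assumed to exist.

\begin{corollary}
If $\lambda<2$, then every $\mathcal{OL}_{1,\lambda}$ space $V$ has the CBAP, and is completely isomorphic to a completely complemented subspace of the predual of an injective von Neumann algebra.
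\end{corollary}

\begin{proof}
It is enough to recall why $V^*$ is $\lambda$-injective. Let $W\subset Z$, and let $u:W\to V^*$ be a complete contraction. For each $F$ as above, the map $w\mapsto u(w)|_F$ extends to $u_F:Z\to F^*$ with $\|u_F\|_{cb}\le\lambda$. The spaces $F$ are directed by inclusion. The limit of $u_F(z)(f)$ along a cofinal ultrafilter defines the required extension of $u$.
\end{proof}

\begin{corollary}
Let $U$ be a normal map on an injective von Neumann algebra, with $\sup_k\|U^k\|_{cb}<2$. Then the space of fixed points of $U$ is a normal retract of an injective von Neumann algebra.
\end{corollary}

\begin{proof}
This space is weak*-closed, and a point-weak* cluster point of the Ces\`aro means of $U$ is a projection onto it. Apply Theorem \ref{two}.
\end{proof}

It is natural to ask whether the algebra in Theorem \ref{main} may be chosen small when $V$ is small. Lewis and Stegall \cite{LS} showed that an infinite dimensional complemented subspace of $L_1[0,1]$ with the Radon--Nikod\'ym property is isomorphic to $\ell_1$. This applies in particular to separable dual spaces. The operator space analogue would say that if $V$ is a separable dual, then the algebra may be taken to be $B(H)$. This is false.

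\begin{theorem}\label{ls}
There is an operator space $Z$ such that $Z^*$ is separable and $Z^{**}$ is a normal retract of an injective von Neumann algebra, but $Z^{**}$ is not a normal retract of any type I von Neumann algebra.
\end{theorem}

We need two lemmas. The first gives a strictly triangular idempotent on $c_0$, reminiscent of Larson's idempotents in continuous nest algebras \cite{La}. We use it to turn an evolution family into a projection. Acuaviva \cite{Ac} has recently made a similar use of resolvents of semigroups, to construct complemented subspaces of $L_1$.

\begin{lemma}\label{tri}
There are a countable set $J$, a function $t:J\to(0,1)$, and a nonzero bounded idempotent $[a_{ik}]$ on $c_0(J)$, such that $a_{ik}=0$ unless $t(k)<t(i)$.
\end{lemma}

\begin{proof}
Let $J=\{(m,l):m\ge1,\ 0<l<2^m\}$. For $i=(m,l)$ put $h=2^{-m}$ and $t(i)=lh$. Let $e_i$ be the restriction to $[0,1]$ of the symmetric tent function of height $h^{1/2}$ supported on $[lh,(l+2)h]$. For $F\in C[0,1]$ with $F(0)=0$, put
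$$f_i(F)=\begin{cases}h^{-1/2}\,\big(F(lh)-F((l-1)h)\big)& l\text{ odd},\\[2pt] \frac12h^{-1/2}\,\big(F(lh)-F((l-2)h)\big)& l\text{ even}.\end{cases}$$
Extend $F$ by zero to the left of $0$. Let $G_m$ be its piecewise linear interpolant with nodes in $2^{-m}\mathbb Z$, translated to the right by $2^{-m}$. On $[0,1]$ we have $G_0=0$, and $G_m\to F$ uniformly. Comparing values at the nodes gives $G_m-G_{m-1}=\sum_lf_{(m,l)}(F)e_{(m,l)}$. Hence $F=\sum_if_i(F)e_i$, summed level by level.

Put $a_{ik}=f_i(e_k)$. This vanishes if $t(i)\le t(k)$, and $a_{(2,3),(2,2)}=1$. If $F=\sum_kc_ke_k$ is a finite sum with $|c_k|\le1$, and $|s-s'|=\delta$, then
$$|F(s)-F(s')|\le\sum_m2\min(2^{-m/2},\delta2^{m/2})\le14\,\delta^{1/2}.$$
Thus $\sum_k|a_{ik}|\le14$. Each column tends to zero, since $e_k$ is Lipschitz. So the matrix acts boundedly on $c_0(J)$. Applying $f_i$ to the expansion of $e_k$ shows that it is idempotent.
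\end{proof}

Write $\tr$ for the normalized trace. For $x\in M_r(Y)$, let $\|x\|_\vee$ be the supremum of $\|(Id\otimes\varphi)(x)\|$ over the unit ball of $Y^*$. Let $\omega_r$ be the state of $M_r\otimes M_r$ given by the vector $\Omega=r^{-1/2}\sum_i\delta_i\otimes\delta_i$, where $(\delta_i)$ is the standard basis. The first step in the next proof is the usual random construction of forgetful quantum channels (see \cite{HW}).

\begin{lemma}\label{chain}
Let $0<\epsilon<1$ and $n\ge1$. There are integers $k_0,\dots,k_n=r$, u.c.p.\ maps $\Phi_l:M_{k_{l-1}}\to M_{k_l}$ with $\|\Phi_l-\tr(\cdot)1\|\le\epsilon$, and a positive contraction $x\in M_r(M_{k_0})$, such that
$$\|x\|_\vee\le\epsilon,\qquad\omega_r\big((Id\otimes\Phi_n\cdots\Phi_1)(x)\big)\ge\tfrac14 .$$
\end{lemma}

\begin{proof}
We first find $\theta=\theta(\epsilon)>0$ with the following property. For every $b$ there are integers $d$ and $a\ge\theta bd$, and an isometry $v:\Co^a\to\Co^b\otimes\Co^d$, such that $\|v^*(y\otimes1)v-\tr(y)1\|\le\epsilon\|y\|$ for $y\in M_b$.

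For a unit vector $\zeta\in\Co^b\otimes\Co^d$, let $\rho_\zeta$ be its reduced density matrix on $\Co^b$, and put $f(\zeta)=\|\rho_\zeta-1/b\|_1$. This function is $2$-Lipschitz. The mean of $\operatorname{Tr}\rho_\zeta^2$ is $(b+d)/(bd+1)$, so the mean of $f$ is at most $\sqrt{b/d}$. This is less than $\epsilon/8$ for large $d$. By concentration of measure, the set where $f>\epsilon/4$ then has measure at most $2\exp(-\gamma\epsilon^2bd)$, for an absolute constant $\gamma>0$.

Choose $\theta<1/2$ with $8\theta\log(24/\epsilon)\le\gamma\epsilon^2$, and let $a=\lceil\theta bd\rceil$. The unit sphere of $\Co^a$ has an $\epsilon/8$-net with at most $(24/\epsilon)^{2a}$ points. For large $d$, a union bound gives an isometry $v$ with $f\circ v\le\epsilon/4$ on the net, and hence $f\circ v\le\epsilon/2$ on the sphere. Since the norm is at most twice the numerical radius, $v$ is as required.

Apply this $n$ times, starting from an integer $k_0\ge2\theta^{-n}/\epsilon$. The composite has the form $\Phi(y)=v^*(y\otimes1)v$, for an isometry $v:\Co^r\to\Co^{k_0}\otimes\Co^d$ with $r\ge\theta^nk_0d$. Write $(1\otimes v)\Omega=\sum_{s=1}^d\zeta_s\otimes\delta_s$, and let $e\in M_r\otimes M_{k_0}$ be the projection onto the span of the $\zeta_s$. The positive contraction $(Id\otimes\Phi)(e)$ has value $1$ at $\omega_r$, so it dominates the projection onto $\Co\Omega$.

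Let $g=(Id\otimes\operatorname{Tr})(e)\in M_r$. Then $\tr(g)\le d/r\le\epsilon/2$. Hence the spectral projection $q$ of $g$ for $[0,\epsilon]$ has $\tr(q)\ge1/2$. Put $x=(q\otimes1)e(q\otimes1)$. Then $\omega_r((Id\otimes\Phi)(x))\ge\tr(q)^2\ge1/4$. The quadratic form of $x$ is at most $\|qgq\|\le\epsilon$ on unit product vectors. The Cauchy--Schwarz inequality now gives $\|x\|_\vee\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ls}]
Apply Lemma \ref{chain} for $n=1,2,\dots$ in turn, obtaining $k^n_l$, $\Phi^n_l$, $r_n$ and $x_n$. At stage $n$ take $\epsilon=2^{-n}/D_n$, where $D_n=\prod_{m<n}\max_lk^m_l$. For $0\le t\le1$, let $A_t$ be the UHF algebra whose $n$th tensor factor is the matrix algebra of size $k^n_{\lfloor nt\rfloor}$. For $s<t$, let $\Phi_{t,s}:A_s\to A_t$ be the u.c.p.\ map acting on the $n$th factor by $\Phi^n_{\lfloor nt\rfloor}\cdots\Phi^n_{\lfloor ns\rfloor+1}$, an empty product being the identity. Then $\Phi_{t,s}\Phi_{s,s'}=\Phi_{t,s'}$.

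Each $\Phi_{t,s}$ is compact. Indeed, let $\mathcal E_n$ be the trace preserving expectation of $A_s$ onto its first $n$ factors. If $n(t-s)\ge1$, then the map on the $n$th factor is within $2^{-n}/D_n$ of $\tr(\cdot)1$. Since $\|Id_{M_D}\otimes u\|\le D\|u\|$ for every map $u$, we get $\|\Phi_{t,s}(\mathcal E_n-\mathcal E_{n-1})\|\le2^{-n}$. So $\Phi_{t,s}$ is the norm limit of the finite rank maps $\Phi_{t,s}\mathcal E_n$.

With the notation of Lemma \ref{tri}, let $A$ be the $c_0$-sum of the algebras $A_{t(i)}$, $i \in J$. Define
$$(\Pi y)_i=\sum_ka_{ik}\,\Phi_{t(i),t(k)}(y_k)\qquad(y\in A).$$
This is a completely bounded projection on $A$. Let $Z$ be its range. Then $Z^{**}$ is a normal retract of $A^{**}$, which is injective because $A$ is AF. The restrictions to $Z$ of the coordinate maps $y\mapsto y_i$ are norm convergent sums of compact maps. So their adjoints have separable ranges. These ranges span a dense subspace of $Z^*$, and hence $Z^*$ is separable.

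Choose $i,k$ with $a_{ik}\ne0$. The $(i,k)$ entry of $\Pi$ factors completely boundedly through $Z$, and therefore so does $\Phi_{1,0}$. Suppose now that $Z^{**}$ is a normal retract of a type I algebra $M$. Then $\Phi_{1,0}=\beta\alpha$, where $\alpha:A_0\to M$ and $\beta:M\to A_1^{**}$ are completely bounded and $\beta$ is normal.

Regard $x_n$ as an element of $M_{r_n}(A_0)$, and put $y_n=(Id\otimes\alpha)(x_n)$. Then $\|y_n\|_\vee\to0$. Let $\varphi_n$ be the state of $M_{r_n}\otimes A_1$ which is $\omega_{r_n}$ on the tensor product of $M_{r_n}$ with the $n$th factor, and is the trace on the other factors. The functional $g_n=\varphi_n\circ(Id\otimes\beta)$ on $M_{r_n}(M)$ is normal, has norm at most $\|\beta\|_{cb}$, and satisfies $g_n(y_n)\ge1/4$.

As $M$ is of type I, it has a net of projections $e$ increasing to $1$, such that each $eMe$ is a finite sum of matrix algebras over abelian algebras. For each such $e$ there is a constant $C_e$, independent of $n$, with $\|ey_ne\|\le C_e\|y_n\|_\vee$. So we may choose inductively $n_1<n_2<\cdots$ and projections $0=e_0\le e_1\le\cdots$ such that
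$$z_k=e_ky_{n_k}e_k-e_{k-1}y_{n_k}e_{k-1}$$
satisfies $\operatorname{Re}g_{n_k}(z_k)\ge1/8$. With $d_k=e_k-e_{k-1}$ we have $z_k=d_ky_{n_k}e_k+e_{k-1}y_{n_k}d_k$.

Place $z_1,\dots,z_m$ in $M_{r_{n_1}}\otimes\cdots\otimes M_{r_{n_m}}\otimes M$, each using its own matrix factor. Since the $d_k$ are mutually orthogonal, $\|z_1+\cdots+z_m\|\le2\sqrt m\,\|\alpha\|_{cb}$. The states $\varphi_{n_1},\dots,\varphi_{n_m}$ are restrictions of a single state of $M_{r_{n_1}}\otimes\cdots\otimes M_{r_{n_m}}\otimes A_1$, namely the product of the $\omega_{r_{n_k}}$ with the traces on the remaining factors. Hence
$$m/8\le2\sqrt m\,\|\alpha\|_{cb}\|\beta\|_{cb}$$
for every $m$, which is impossible.
\end{proof}

Our arguments say nothing about semidiscreteness when $\lambda\ge2$ and $V$ is not completely complemented in $V^{**}$. Nor do they settle Rosenthal's question \cite{Ro} of whether a separable infinite dimensional $\lambda$-injective operator space is completely isomorphic to the row space, the column space, or their direct sum. Such a space is reflexive \cite{Ro}, so by Theorem \ref{main} it is a normal retract of an injective von Neumann algebra. Can the algebra be chosen of type I in that case?

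\end{document}
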